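\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ord}{\operatorname{ord}}

\title{Polynomial Pell equations: the exponent in Hooley's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix an odd prime power $q$. We prove that the number of monic polynomials $D\in\F_q[t]$ of degree $2n$ for which $x^2-Dy^2=1$ has a non-trivial solution of degree at most $R$ is $q^{n+o(n)}$, as long as $n\le R\le n^{1+o(1)}$. This gives the exponent predicted by Hooley's conjecture, for all values of its parameter and in a much longer range. We also show that for almost all $D$, the fundamental solution has degree greater than $n^{1+\delta}$, where $\delta>0$ depends only on the characteristic.
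\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Overview}

The fundamental solution $\eps_D=x+y\sqrt D$ of the Pell equation $x^2-Dy^2=1$ is expected to be very large for most integers $D$, with $\log\eps_D$ close to $\sqrt D$. A precise prediction for the frequency of small solutions was made by Hooley~\cite{Hoo84}. He conjectured that for every $\alpha>0$ there is a constant $B(\alpha)>0$ such that
\begin{equation}\label{eq:hooley}
\#\bigl\{D\le X \text{ non-square} \bigm| \eps_D\le D^{1/2+\alpha}\bigr\}\sim B(\alpha)\,X^{1/2}(\log X)^2,
\end{equation}
and he proved this for $\alpha\le 1/2$. Lower bounds past that range were obtained by Fouvry~\cite{Fou16}, Bourgain~\cite{Bou15} and Xi~\cite{Xi18}. Upper bounds are due to Fouvry--Jouve~\cite{FJ13} and Reuss~\cite{Reu12}. They deteriorate as $\alpha$ grows: they show that $\eps_D>D^A$ for almost all $D$ when $A<7/4$ and $A<3$, respectively.

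Our purpose is to determine the exponent in the corresponding problem for polynomials over a fixed finite field of odd characteristic. We find the exponent $1/2$ of~\eqref{eq:hooley} for every $\alpha$, and even for $\alpha$ as large as $(\log X)^{o(1)}$. We do not obtain an asymptotic formula.

\subsection{Hooley's problem for polynomials}

Let $q$ be a power of an odd prime $p$, and let $D\in\F_q[t]$ be a monic non-square polynomial of degree $2n$. It has been known since Artin~\cite{Art24} that $x^2-Dy^2=1$ has solutions $x,y\in\F_q[t]$ with $y\ne0$. We denote by $R(D)$ the least degree of $x$ in such a solution. We have $R(D)\ge n$, and $R(D)$ plays the role of $\log\eps_D$. Set
\[
N_q(n,R):=\#\bigl\{D\in\F_q[t]\text{ monic and non-square}\bigm| \deg D=2n,\ R(D)\le R\bigr\}.
\]
In the dictionary with~\eqref{eq:hooley}, we have $X=q^{2n}$ and $R=(1+2\alpha)n$. The exponent in Hooley's conjecture thus corresponds to the following question.

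\begin{question}\label{ques:main}
Fix $q$ and $A\ge1$. Is it true that $N_q(n,An)=q^{n+o(n)}$ as $n\to\infty$?
\end{question}

Counting the possible polynomials $x$ gives no information once $A\ge 2$. One can also regard the solutions as $\F_q$-points of an algebraic set. However, bounding the degree of this set by B\'ezout's theorem costs a factor exponential in $R$, which is too large when $q$ is fixed.

\subsection{The counting theorem}

Our main result is uniform in all the parameters.

\begin{thm}[Small fundamental solutions]\label{thm:main}
There is an absolute constant $C$ such that for every power $q$ of an odd prime $p$ and all $R\ge n\ge2$, we have
\[
q^n\le N_q(n,R)\le q^{\,n(1+C\sqrt\theta)},\qquad\text{where }\ \theta:=\frac{\log(2R/n)}{\log_p n}.
\]
\end{thm}

If $q$ is fixed and $R\le n^{1+o(1)}$, then $\theta$ tends to zero. This answers Question~\ref{ques:main}.

\begin{cor}[Hooley's exponent]
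Fix an odd prime power $q$. If $n\le R\le n^{1+o(1)}$, then $N_q(n,R)=q^{n+o(n)}$.
\end{cor}

\subsection{The size of a typical fundamental solution}

Theorem~\ref{thm:main} remains non-trivial when $R/n$ is a small power of $n$. For $\delta=1/(8C^2\log p)$ and $R=n^{1+\delta}$, we have $C\sqrt\theta\le1/2$ as soon as $n$ is large. We get the following.

\begin{cor}[Typical fundamental solutions]\label{cor:typical}
For every odd prime $p$, there exist $\delta>0$ and $n_0$ with the following property. If $q$ is a power of $p$ and $n\ge n_0$, then all but at most $q^{3n/2}$ of the $q^{2n}-q^n$ monic non-square polynomials $D\in\F_q[t]$ of degree $2n$ satisfy
\[ R(D)>n^{1+\delta}. \]
\end{cor}

Over the integers, the corresponding statement would be $\log\eps_D>(\log D)^{1+\delta}$ for all but $O(X^{3/4})$ of the non-squares $D\le X$. A reformulation in terms of hyperelliptic Jacobians is given in Section~\ref{sec:discussion}.

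\subsection{The method}

We divide the polynomials $D$ into about $q^n$ \emph{packets}, according to the leading terms of $D$ and of its fundamental solution, and we show that each packet is small. There are three steps.
\begin{itemize}
\item We construct a large space of differential polynomials of high order $m$ in $D$ and $\eps_D$.
\item Using the product formula, we show that all of them vanish with high multiplicity at every member of the packet.
\item We show that a large packet cannot be a locus of high multiplicity for so many polynomials.
\end{itemize}
The argument rests on a property of random monomials of bounded weight in derivatives of order at most $m$. In a suitable unit, their degree has mean about $\log m$, and its fluctuations are bounded, with exponential tails. Because of these tails, the degree of the fundamental solution costs only $\log(2R/n)$ in the same unit.

The gain of $\log m$ goes back to the jet differentials of Green and Griffiths~\cite{GG80}, and Demailly~\cite{Dem11} gave it a probabilistic form. It also appears in the recent list decoding of Reed--Solomon codes by interpolation with hidden Hasse derivatives, introduced by Brakensiek, Chen, Putterman, Zhang and Zheng~\cite{BCPZZ26} and developed in~\cite{Jer26,HKS26}. Playing multiplicities against the product formula is the classical scheme of Thue, Siegel and Roth. The decomposition of a polynomial over the subring $\F_q[t^{p^e}]$, used in Section~\ref{sec:zero}, is a variant of a device of Poonen~\cite{Poo03}. We do not use any result from these works.

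\subsection*{Further notation}

We set $K_\infty=\F_q((1/t))$ and $\cO_\infty=\F_q[[1/t]]$, and extend the degree from $\F_q[t]$ to $K_\infty$. We denote by $\Omega$ an algebraic closure of $K_\infty$. For $D$ monic of even degree, $\sqrt D\in K_\infty$ is the square root with leading coefficient one. The \emph{multiplicity} of a polynomial $Q$ at a point $\xi$ is the least degree of a monomial in $Q(\xi+T)$, and it is infinite if $Q=0$.

We need three standard facts on degrees of affine varieties over $\Omega$; see~\cite{Hei83} for the first two.
\begin{itemize}
\item[(B1)] If an algebraic set in $\Omega^N$ is defined by any number of polynomials of degree at most $d\ge1$, then the degrees of its irreducible components add up to at most $d^N$.
\item[(B2)] The closure of a linear projection of an irreducible variety $\cX$ has degree at most $\deg\cX$.
\item[(B3)] If $\cX\subseteq\Omega^N$ is irreducible and $G\subset\Omega$ is finite and non-empty, then $|\cX\cap G^N|\le \deg\cX\cdot|G|^{\dim\cX}$.
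\end{itemize}
The third follows from B\'ezout's theorem by induction on the dimension, slicing along a coordinate which is not constant on $\cX$.

\section{Monomials of bounded weight}

In this section, we fix the parameters and prove the concentration estimate for degrees of monomials.

\subsection{Parameters}\label{subsec:parameters}

Until the end of Section~\ref{sec:zero}, we fix $q$, $n$ and $R$ as in Theorem~\ref{thm:main}, and we assume that $\theta\le10^{-5}$. Define the positive integers
\begin{gather*}
r=\bigl\lfloor\tfrac13\log_pn\bigr\rfloor,\qquad m=p^r-1,\qquad \ell=\lceil R/n\rceil,\qquad \Lambda=\lceil2\log(1000\,\ell)\rceil,\qquad M=\bigl\lceil 8n\sqrt{\Lambda/r}\,\bigr\rceil,\\
h=2(m+1)!,\qquad u=\ell h,\qquad w=(2m+1)u-m(m+1),\qquad c=u\sum_{i=1}^m\frac1i,\qquad s=\Lambda u.
\end{gather*}
The assumption on $\theta$ gives $r\ge\frac14\log_pn$ and $\ell\le 2R/n\le n$. We also have $\Lambda\le24\log(2R/n)$, so that $\Lambda/r\le96\,\theta$. Since $n\sqrt\theta\ge1$, we obtain
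\begin{equation}\label{eq:M}
M\le80\,n\sqrt\theta\le n.
\end{equation}

\subsection{Concentration of degrees}

Let $U=(U_1,\dots,U_m)$ and $V=(V_1,\dots,V_m)$ be variables, where $U_i$ and $V_i$ have \emph{weight} $i$. The monomials $U^{a'}V^{a''}$ of weight at most $w$ are indexed by
\[
\cA:=\Bigl\{a=(a',a'')\in\mathbb Z_{\ge0}^m\times\mathbb Z_{\ge0}^m\Bigm| \wt(a):=\sum_{i=1}^m i\,(a'_i+a''_i)\le w\Bigr\}.
\]
We write $|a|$, $|a'|$ and $|a''|$ for the sums of the coordinates. For $I\subseteq\{1,\dots,m\}$, we set
\[
a'_I=\sum_{i\in I}a'_i,\qquad a''_I=\sum_{i\in I}a''_i,\qquad \mu_I=u\sum_{i\in I}\frac1i .
\]

\begin{lemma}\label{lem:moment}
For every $I\subseteq\{1,\dots,m\}$, the average over $\cA$ of $F(a):=\exp\bigl(|a'_I-\mu_I|/(2u)\bigr)$ is at most $10$. The same holds with $a''$ in place of $a'$.
\end{lemma}

\begin{proof}
The formula for $F$ defines a convex function on $\mathbb R^{2m}$. Let $\Sigma\subset\mathbb R_{\ge0}^{2m}$ be the simplex $\wt\le(2m+1)u$. The cubes $a+[0,1)^{2m}$, for $a\in\cA$, are disjoint and contained in $\Sigma$, and they cover the simplex $\wt\le w$. The proportion of $\Sigma$ which they fill is therefore at least
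\[
\Bigl(1-\frac{m(m+1)}{(2m+1)u}\Bigr)^{2m}\ge1-\frac{m(m+1)}u\ge\frac12 .
\]
Since $m\le u$, we have $F(a)\le e^{1/2}F(\mathbf x)$ for every $\mathbf x$ in the cube of $a$. The average of $F$ over $\cA$ is thus at most $2e^{1/2}\,\E F(\mathbf x)$, where $\mathbf x$ is uniformly distributed in $\Sigma$.

Let $E_0,E'_1,\dots,E'_m,E''_1,\dots,E''_m$ be independent exponential random variables of mean one, and let $S$ be their sum. The point $\mathbf x$ with coordinates $(2m+1)uE'_i/(iS)$ and $(2m+1)uE''_i/(iS)$ is uniform in $\Sigma$ and independent of $S$. As $S/(2m+1)$ has mean one, Jensen's inequality gives
\[
\E F(\mathbf x)\le\E F\Bigl(\frac{S\,\mathbf x}{2m+1}\Bigr)=\E\exp\Bigl|\sum_{i\in I}\frac{E'_i-1}{2i}\Bigr| .
\]
For $|\beta|\le1/2$, we have $\E\, e^{\beta(E'_i-1)}=e^{-\beta}/(1-\beta)\le e^{\beta^2}$. Hence the last expectation is at most $2e^{\pi^2/24}$. We conclude because $4e^{1/2+\pi^2/24}<10$.
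\end{proof}

\begin{defi}[Defect of a monomial]
The \emph{defect} $d(a)$ of $a\in\cA$ is the least integer $d\ge0$ such that both $|a'|$ and $|a''|$ lie in the interval $[c-s-d,\,c+s+d]$.
\end{defi}

\begin{cor}\label{cor:tails}
The following hold.
\begin{enumerate}
\item For each $I$, the proportion of $a\in\cA$ with $|a'_I-\mu_I|\ge s$ is at most $1/100$, and likewise for $a''$.
\item We have $\sum_{a\in\cA}d(a)\le h|\cA|/25$.
\end{enumerate}
\end{cor}

\begin{proof}
We have $e^{-s/(2u)}\le1/(1000\,\ell)$, so (1) follows from Lemma~\ref{lem:moment} and Markov's inequality. For (2), we apply the lemma with $I=\{1,\dots,m\}$, for which $\mu_I=c$, and use the inequality $\max(\beta,0)\le2u\,e^{\beta/(2u)}$. The average defect is then at most $2\cdot2u\cdot10/(1000\,\ell)=h/25$.
\end{proof}

\section{Jets of fundamental solutions}

In this section, we attach to each squarefree $D$ a point of an affine space of dimension $2m$, and we define packets. Until the end of Section~\ref{sec:zero}, we fix an integer $k$ with $1\le k\le n$, and $D$ denotes a monic \emph{squarefree} polynomial of degree $2k$ with $R(D)\le R$.

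\subsection{The fundamental solution}

For each $D$, choose a solution of $x^2-Dy^2=1$ with $\deg x=R(D)$, and set $\eps_D=x+y\sqrt D\in K_\infty$. Since $\eps_D+\eps_D^{-1}=2x$, we can choose the sign of $y$ so that $\deg\eps_D=R(D)$. Note that $\eps_D$ determines $x$, and therefore $D$, which is the monic squarefree part of $x^2-1$. We set $j(D):=\deg\gcd(D,y)$.

\begin{lemma}\label{lem:j}
We have $j(D)\le k-1$.
\end{lemma}

\begin{proof}
We first check that the derivative $\dot x$ is non-zero. Otherwise, $x=x_1^p$ for some $x_1\in\F_q[t]$, and $(x_1^2-1)^p=Dy^2$. As $p$ is odd, this gives $x_1^2-1=Dy_1^2$ for a non-zero rational function $y_1$. Since $D$ is squarefree, $y_1$ is a polynomial, which contradicts the minimality of $\deg x$.

Differentiating the Pell equation, we get $2x\dot x=y(\dot Dy+2D\dot y)$. The right-hand side is divisible by $y\gcd(D,y)$, which is prime to $x$ and so divides $\dot x$. Comparing degrees, we find $R(D)-k+j(D)\le R(D)-1$.
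\end{proof}

\subsection{Logarithmic jets}

Let $f\mapsto f(t+\tau)$ be the continuous $\F_q$-algebra homomorphism $K_\infty\to K_\infty[[\tau]]$ which sends $t^e$ to $t^e(1+\tau/t)^e$. The coefficient of $\tau^i$ in $f(t+\tau)$ is the Hasse derivative $\partial^{(i)}f$, and $\deg\partial^{(i)}f\le\deg f$. For $f\ne0$, we set
\[ \widehat f:=f(t+\tau)/f(t)\in1+\tau\,\cO_\infty[[\tau]]. \]
The map $f\mapsto\widehat f$ is multiplicative. It follows that for $\lambda\ge1$,
\begin{equation}\label{eq:congruence}
f/f_0\in1+t^{-\lambda}\cO_\infty\quad\Longrightarrow\quad\widehat f\equiv\widehat{f_0}\pmod{t^{-\lambda}\cO_\infty[[\tau]]}.
\end{equation}

\begin{defi}[Jet of $D$]
The \emph{jet} of $D$ is the point $\xi(D)\in\cO_\infty^{2m}$ whose coordinates $U_i$ and $V_i$ are the coefficients of $\tau^i$ in $\widehat{\eps_D}$ and in $\widehat D$, respectively. The \emph{conjugate jet} $\bar\xi(D)$ is defined in the same way, with $\eps_D^{-1}$ in place of $\eps_D$.
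\end{defi}

Since $p$ is odd, a power series with constant term one has a unique square root with constant term one, given by the binomial series. We have
\begin{equation}\label{eq:shift}
\eps_D^{\pm1}(t+\tau)=x(t+\tau)\pm y(t+\tau)\,\sqrt D\;\widehat D^{1/2}.
\end{equation}
Consequently, the coordinates of $\xi(D)$ belong to the ring $\F_q[t,\sqrt D,1/D]$. The conjugation $\sqrt D\mapsto-\sqrt D$ of this ring takes $(\eps_D,\xi(D))$ to $(\eps_D^{-1},\bar\xi(D))$.

\subsection{Packets}

\begin{defi}[Packet]
Two polynomials $D$ and $D_0$ are in the same \emph{packet} if they have the same invariant $j=j(D)=j(D_0)$, and
\[
\eps_D/\eps_{D_0}\in1+t^{-\lambda'}\cO_\infty,\qquad D/D_0\in1+t^{-\lambda''}\cO_\infty,
\]
where $\lambda':=k-j+M$ and $\lambda'':=j+M$.
\end{defi}

By Lemma~\ref{lem:j}, the integers $\lambda'$ and $\lambda''$ are positive, so this is an equivalence relation.

\begin{prop}\label{prop:packets}
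There are at most $Rn\,q^{k+2M}$ packets.
\end{prop}

\begin{proof}
The packet of $D$ is determined by $R(D)$, by $j(D)$, by the class of $t^{-R(D)}\eps_D\in\cO_\infty^\times$ modulo $t^{-\lambda'}$, and by the class of $t^{-2k}D\in\cO_\infty^\times$ modulo $t^{-\lambda''}$. Moreover, $\lambda'+\lambda''=k+2M$.
\end{proof}

\subsection{Coordinates adapted to the roots of $D$}\label{subsec:W}

Let $Z$ be a further variable, which stands for $\eps_D$, and set $z=(Z-Z^{-1})/2$. Write $U(\tau)=1+\sum_iU_i\tau^i$ and $V(\tau)=1+\sum_iV_i\tau^i$. We define $W_1,\dots,W_m\in\F_q[Z^{\pm1}][U,V]$ by
\[
\tfrac12\bigl(Z\,U(\tau)-Z^{-1}U(\tau)^{-1}\bigr)\,V(\tau)^{-1/2}\equiv z+\sum_{i=1}^mW_i\tau^i\pmod{\tau^{m+1}}.
\]
The polynomial $W_i$ is homogeneous of weight $i$, and
\begin{equation}\label{eq:W}
W_i=\frac{Z+Z^{-1}}2\,U_i-\frac z2\,V_i+(\text{a polynomial in the variables $U_l,V_l$ with $l<i$}).
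\end{equation}
Subtracting the two identities in~\eqref{eq:shift}, we get
\begin{equation}\label{eq:Wvalue}
W_i(\eps_D,\xi(D))=\sqrt D\;\partial^{(i)}y .
\end{equation}

For $\sigma\in\{1,-1\}$, let $\cO_\sigma$ be the local ring of $\F_q[Z]$ at $Z=\sigma$. In this ring, $z$ is a uniformizer and $Z+Z^{-1}$ is a unit. By~\eqref{eq:W}, the monomials $W^{a'}V^{a''}$, for $a\in\cA$, form a basis of the $\cO_\sigma$-module of polynomials of weight at most $w$ in $\cO_\sigma[U,V]$.

\section{Auxiliary polynomials}

We now fix a packet $\cS$, with invariants $j$, $\lambda'$, $\lambda''$, and an element $D_0\in\cS$. In this section, we construct many polynomials which have high multiplicity at the jets of all the elements of $\cS$.

\subsection{Definition}

Consider the polynomials
\[ P=\sum_{i=0}^hZ^iP_i,\qquad P_i\in\F_q[t][U,V], \]
such that each $P_i$ has degree at most $hn$ in $t$ and weight at most $w$. They form an $\F_q$-vector space of dimension $(hn+1)(h+1)|\cA|$.

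\begin{defi}[Auxiliary polynomials]
We denote by $\cP$ the subspace of those $P$ which satisfy the two conditions below.
\begin{itemize}
\item[(A1)] For $\sigma\in\{1,-1\}$ and $a\in\cA$, the coefficient of $W^{a'}V^{a''}$ in $P$ belongs to $z^{3d(a)}\cO_\sigma[t]$.
\item[(A2)] For $\xi_0\in\{\xi(D_0),\bar\xi(D_0)\}$, $0\le i\le h$ and $a\in\cA$, the coefficient of $T^a$ in $P_i(\xi_0+T)$, which is an element of $K_\infty$, has degree at most $hn-3n\,d(a)$.
\end{itemize}
The \emph{rank} of $\cP$ is the dimension of its $\Omega(Z)$-linear span in $\Omega(Z)[U,V]$.
\end{defi}

\begin{prop}\label{prop:rank}
The rank of $\cP$ is greater than $|\cA|/2$.
\end{prop}

\begin{proof}
For each $\sigma$, each power of $t$ and each $a$, (A1) amounts to $3d(a)$ linear conditions over $\F_q$. Since $\xi_0\in\cO_\infty^{2m}$, the coefficient in (A2) always has degree at most $hn$. So for each $\xi_0$, $i$ and $a$, (A2) amounts to $3n\,d(a)$ linear conditions over $\F_q$. By Corollary~\ref{cor:tails}(2), the total number of conditions is at most
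\[
\bigl(6(hn+1)+6n(h+1)\bigr)\frac{h|\cA|}{25}\le\frac{12}{25}(hn+1)(h+1)|\cA| .
\]
Therefore, $\dim_{\F_q}\cP>\frac12(hn+1)(h+1)|\cA|$.

If $\cP$ has rank $\rho$, then there are $\rho$ monomials in $U,V$ whose coefficients determine any element of its span. Hence $\dim_{\F_q}\cP\le\rho\,(hn+1)(h+1)$, and the result follows.
\end{proof}

\subsection{Multiplicity along the packet}

Set $J:=2c-8sn/M$.

\begin{thm}[Vanishing theorem]\label{thm:vanishing}
For every $P\in\cP$ and every $D\in\cS$, the polynomial $P(\eps_D,U,V)$ has multiplicity at least $J$ at $\xi(D)$.
\end{thm}

\subsection{Proof of Theorem~\ref{thm:vanishing}}

Let $L=\F_q(t,\sqrt D)$ and $Q=P(\eps_D,U,V)\in L[U,V]$. We can assume that $Q\neq0$. Let $\Phi$ be the non-zero homogeneous part of lowest degree in the Taylor expansion of $Q$ at $\xi(D)$. We view $\Phi$ as a form on the tangent space at $\xi(D)$, that is, as a polynomial in the differentials $dU_i$ and $dV_i$. As such, it does not depend on the choice of coordinates.

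We order monomials lexicographically, with $dV_m>dU_m>\dots>dV_1>dU_1$, and we let
\[ g\cdot(dU)^{b'}(dV)^{b''},\qquad b=(b',b''), \]
be the leading term of $\Phi$. The multiplicity of $Q$ at $\xi(D)$ is $|b|$. The coefficient $g$ is a non-zero element of $\F_q[t,\sqrt D,1/D]$. Its conjugate $\bar g$ is the coefficient of $T^b$ in $P(\eps_D^{-1},\bar\xi(D)+T)$. We estimate $g$ first at infinity, and then at the roots of $D$. For $a\in\cA$, write $\lambda(a)=\lambda'|a'|+\lambda''|a''|$.

\begin{lemma}\label{lem:infinity}
Both $g$ and $\bar g$ have degree at most $h(R+n)-(k+2M)(c-s)+\lambda(b)$.
\end{lemma}

\begin{proof}
By the definition of the defect, and since $k+2M\le3n$, we have
\[ \lambda(a)\ge(k+2M)\bigl(c-s-d(a)\bigr)\ge(k+2M)(c-s)-3n\,d(a). \]
Write $P_i(\xi(D_0)+T)=\sum_{a\in\cA}f_{i,a}T^a$. Condition (A2) gives
\[ \deg f_{i,a}\le hn-(k+2M)(c-s)+\lambda(a). \]
Expanding around $\xi(D)$, we obtain
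\[
g=\sum_{i=0}^h\eps_D^{\,i}\sum_{a\ge b}\binom ab f_{i,a}\,\bigl(\xi(D)-\xi(D_0)\bigr)^{a-b}.
\]
By~\eqref{eq:congruence} and the definition of packets, the last factor has degree at most $\lambda(b)-\lambda(a)$. Also, $\deg\eps_D^{\,i}\le hR$. This proves the bound for $g$. The proof for $\bar g$ is the same, with $\eps_D^{-1}$ and the conjugate jets.
\end{proof}

Let $\pi$ be a monic irreducible factor of $D$. It ramifies in $L$, so $\ord_\pi$ has a unique extension $v_\pi$ to $L$. We have $v_\pi(\sqrt D)=1/2$.

\begin{lemma}\label{lem:finite}
We have
\[
v_\pi(g)\ge-\frac{c+3s}2+
\begin{cases}
\frac12|b'| & \text{if }\pi\nmid y,\\[2pt]
|b''|-\frac12|b'| & \text{if }\pi\mid y.
\end{cases}
\]
\end{lemma}

\begin{proof}
Let $\cO\subset L$ be the valuation ring of $v_\pi$. Since $x^2\equiv1\pmod\pi$, the element $\eps_D$ reduces to some $\sigma\in\{1,-1\}$. The substitution $Z=\eps_D$ therefore maps $\cO_\sigma[t]$ into $\cO$. It sends $(Z+Z^{-1})/2$ to the unit $x$, and $z$ to $y\sqrt D$.

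By~\eqref{eq:W}, the polynomials
\[ X_i:=D\,V_i,\qquad Y_i:=W_i(\eps_D,U,V)/\sqrt D \]
form a system of coordinates on the affine space over $L$. By (A1), the coefficient of $Y^{a'}X^{a''}$ in $Q$ has valuation at least
\[
\frac{3d(a)+|a'|-2|a''|}2\ge\frac{3d(a)+(c-s-d(a))-2(c+s+d(a))}2=-\frac{c+3s}2 .
\]
By~\eqref{eq:Wvalue}, the point $\xi(D)$ has coordinates $X_i=\partial^{(i)}D$ and $Y_i=\partial^{(i)}y$, and these lie in $\cO$. So the same lower bound holds for all the Taylor coefficients of $Q$ at $\xi(D)$ in the coordinates $X,Y$. In particular,
\begin{equation}\label{eq:integral}
\Phi\in(\sqrt D)^{-(c+3s)}\,\cO[dX,dY].
\end{equation}

Fix $i$, and consider a tangent vector with $dX_l=dY_l=0$ for all $l\ne i$. By~\eqref{eq:W}, it satisfies $dU_l=dV_l=0$ for $l<i$, and
\[
dU_i=\frac{\sqrt D}x\Bigl(dY_i+\frac y{2D}\,dX_i\Bigr),\qquad dV_i=\frac{dX_i}D .
\]
We define two such vectors $\mathbf e'_i$ and $\mathbf e''_i$ by the following table.
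\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
 & & (dX_i,\,dY_i) & (dU_i,\,dV_i)\\ \hline
\pi\nmid y & \mathbf e'_i & (1,\,0) & \bigl(y/(2x\sqrt D),\ 1/D\bigr)\\
 & \mathbf e''_i & (D,\,-y/2) & (0,\ 1)\\ \hline
\pi\mid y & \mathbf e'_i & (0,\,1) & \bigl(\sqrt D/x,\ 0\bigr)\\
 & \mathbf e''_i & \bigl(1,\,-y/(2D)\bigr) & (0,\ 1/D)
\end{array}
\]
All these vectors are integral in the coordinates $dX,dY$; in the last row, we use that $D$ is squarefree. By~\eqref{eq:integral}, every coefficient of the polynomial
\[ \Psi(S',S''):=\Phi\Bigl(\sum_iS'_i\,\mathbf e'_i+\sum_iS''_i\,\mathbf e''_i\Bigr) \]
has valuation at least $-(c+3s)/2$.

Order the new variables by $S''_m>S'_m>\dots>S''_1>S'_1$. The substitution is triangular: $dU_i$ becomes a linear form with leading term $dU_i(\mathbf e'_i)S'_i$, and $dV_i$ becomes a linear form with leading term $dV_i(\mathbf e''_i)S''_i$. The lexicographically leading coefficient of $\Psi$ is therefore
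\[ g\prod_{i=1}^m dU_i(\mathbf e'_i)^{b'_i}\,dV_i(\mathbf e''_i)^{b''_i}. \]
According to the table, its valuation is $v_\pi(g)-\frac12|b'|$ if $\pi\nmid y$, and $v_\pi(g)+\frac12|b'|-|b''|$ if $\pi\mid y$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vanishing}]
The norm $g\bar g$ is a non-zero element of $\F_q[t,1/D]$, and $\ord_\pi(g\bar g)=2v_\pi(g)$ for $\pi\mid D$. The irreducible factors of $D$ which divide $y$ have total degree $j$, and the others have total degree $2k-j$. By the product formula and Lemma~\ref{lem:finite},
\[
\tfrac12\deg(g\bar g)\ge\sum_{\pi\mid D}v_\pi(g)\deg\pi\ge-k(c+3s)+(k-j)|b'|+j|b''| .
\]
The right-hand side is equal to $-k(c+3s)+\lambda(b)-M|b|$. Comparing with Lemma~\ref{lem:infinity}, we get
\[
M|b|\ge(k+2M)(c-s)-k(c+3s)-h(R+n)=2Mc-(4k+2M)s-h(R+n).
\]
Finally, $4k+2M\le6n$ and $h(R+n)\le2un\le2sn$. Hence $|b|\ge2c-8sn/M=J$.
\end{proof}

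\section{The size of a packet}\label{sec:zero}

Set $B:=(h+w)^{2m+1}$. In this section, we prove the following bound.

\begin{thm}[Packets are small]\label{thm:packet}
Every packet $\cS$ has at most $B\,q^M$ elements.
\end{thm}

Assume for the rest of the section that $|\cS|>B\,q^M$. We will show that $\cP$ has small rank, in contradiction with Proposition~\ref{prop:rank}.

\subsection{The locus of high multiplicity}

Consider the set of points $(\zeta,\xi)\in\Omega\times\Omega^{2m}$ such that $P(\zeta,U,V)$ has multiplicity at least $J$ at $\xi$ for every $P\in\cP$. It is defined by the vanishing of Taylor coefficients, which are polynomials of degree at most $h+w$ in $(Z,U,V)$. By Theorem~\ref{thm:vanishing}, it contains $(\eps_D,\xi(D))$ for all $D\in\cS$. By (B1), it has an irreducible component $\cX$ such that the set $\cS'$ of all $D\in\cS$ with $(\eps_D,\xi(D))\in\cX$ satisfies
\begin{equation}\label{eq:component}
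|\cS'|>q^M\deg\cX .
\end{equation}
Since $\eps_D$ determines $D$, the coordinate $Z$ is not constant on $\cX$. We can thus regard $\Omega(Z)$ as a subfield of the function field $\Omega(\cX)$.

\begin{lemma}\label{lem:free}
There is a subset $I\subseteq\{1,\dots,m\}$ such that the functions $V_i\in\Omega(\cX)$, for $i\in I$, are algebraically independent over $\Omega(Z)$, and $\mu_I\ge11sn/M$.
\end{lemma}

\begin{proof}
Let $I$ be the set of those $i$ for which $V_i$ is transcendental over the subfield $\Omega(Z,V_1,\dots,V_{i-1})$ of $\Omega(\cX)$. The independence is clear.

Fix $1\le e\le r$ and put $\nu=p^e$, so that $\nu\le m+1\le n$. Let $\cY$ be the closure of the projection of $\cX$ to the coordinates $V_1,\dots,V_{\nu-1}$. Let $\widetilde\cY\subseteq\Omega^\nu$ be the affine cone over the projective closure of $\cY$. It has dimension $\dim\cY+1$ and, by (B2), degree at most $\deg\cX$. For every $D\in\cS'$, it contains the vector $(D,\partial^{(1)}D,\dots,\partial^{(\nu-1)}D)$.

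Let $G$ be the set of elements of $\F_q[t^\nu]$ of degree at most $2n$ in $t$. We have $|G|\le q^{2n/\nu+1}\le q^{3n/\nu}$. Each $D$ can be written uniquely as $D=\sum_{l=0}^{\nu-1}t^lg_l$ with $g_l\in G$. Since $g_l(t+\tau)\equiv g_l(t)\pmod{\tau^\nu}$, we have
\[
\partial^{(i)}D=\sum_{l=i}^{\nu-1}\binom li t^{\,l-i}g_l\qquad\text{for }0\le i<\nu .
\]
This is an invertible linear change of variables which does not depend on $D$. Applying (B3) to the preimage of $\widetilde\cY$ under it, we get
\[ |\cS'|\le\deg\cX\cdot q^{3n(\dim\cY+1)/\nu}. \]
Together with~\eqref{eq:component}, this shows that $\dim\cY>M\nu/(3n)-1$. The number of elements of $I$ smaller than $\nu$ is the transcendence degree of $\Omega(Z,V_1,\dots,V_{\nu-1})$ over $\Omega(Z)$, which is at least $\dim\cY-1$. Thus
\[ \bigl|I\cap[1,p^e)\bigr|\ge\frac{Mp^e}{3n}-2\qquad\text{for }1\le e\le r. \]

For every $i\ge1$, the sum of $p^{-e}-p^{-e-1}$ over all $e$ with $p^e>i$ is less than $1/i$. Therefore,
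\[
\sum_{i\in I}\frac1i\ge\sum_{e=1}^r\bigl(p^{-e}-p^{-e-1}\bigr)\bigl|I\cap[1,p^e)\bigr|\ge\frac{2rM}{9n}-1 .
\]
By the definition of $M$, we have $rM/n\ge64\Lambda n/M$. Moreover, $\Lambda n/M\ge1$ by~\eqref{eq:M}. So the right-hand side is at least $11\Lambda n/M$. We conclude on multiplying by $u$.
\end{proof}

\begin{lemma}\label{lem:zero}
With $I$ as above, the rank of $\cP$ is at most the number of $a\in\cA$ such that $|a|-a''_I\ge J$.
\end{lemma}

\begin{proof}
Let $\xi\in\Omega(\cX)^{2m}$ be the point given by the functions $U_i$ and $V_i$ on $\cX$. By the definition of $\cX$, every element of $\cP$, viewed in $\Omega(Z)[U,V]$, has multiplicity at least $J$ at $\xi$. The same then holds for every element $Q$ of the $\Omega(Z)$-linear span of $\cP$.

It is enough to show that such a $Q$ is zero if all its monomials satisfy $|a|-a''_I<J$. Suppose that $Q\ne 0$, and substitute for each $V_i$ with $i\in I$ the corresponding coordinate of $\xi$. These coordinates are algebraically independent over $\Omega(Z)$, so we obtain a non-zero polynomial in the remaining variables, with coefficients in $\Omega(\cX)$. This polynomial has degree less than $J$, and it has a point of multiplicity at least $J$. This is impossible.
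\end{proof}

\subsection{Proof of Theorem~\ref{thm:packet}}

By Corollary~\ref{cor:tails}(1), all but at most $3|\cA|/100$ of the elements $a\in\cA$ satisfy the three inequalities
\[ |a'|<c+s,\qquad|a''|<c+s,\qquad a''_I>\mu_I-s. \]
For such an $a$, Lemma~\ref{lem:free} and the inequality $M\le n$ give
\[ |a|-a''_I<2c+3s-\frac{11sn}M\le2c-\frac{8sn}M=J. \]
By Lemma~\ref{lem:zero}, the rank of $\cP$ is at most $3|\cA|/100$. This contradicts Proposition~\ref{prop:rank}, and the theorem is proved. \qed

\section{Proof of Theorem~\ref{thm:main}}

The lower bound comes from the polynomials $D=x^2-1$ with $x$ monic of degree $n$. These are $q^n$ distinct non-squares with $R(D)=n$.

We turn to the upper bound. If $\theta>10^{-5}$, it follows from the trivial estimate $N_q(n,R)\le q^{2n}$, provided that $C\ge10^{5/2}$. We can therefore assume that $\theta\le10^{-5}$, and use the parameters of Section~\ref{subsec:parameters}.

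A monic non-square polynomial of degree $2n$ is of the form $Df^2$, where $D$ is monic and squarefree of degree $2k$ with $1\le k\le n$, and $f$ is monic of degree $n-k$. Clearly, $R(D)\le R(Df^2)$. For a given $k$, there are $q^{n-k}$ choices for $f$. By Proposition~\ref{prop:packets} and Theorem~\ref{thm:packet}, there are at most $RnB\,q^{k+3M}$ choices for $D$ with $R(D)\le R$. Summing over $k$ and using~\eqref{eq:M}, we find
\[ N_q(n,R)\le Rn^2B\;q^{\,n+240\,n\sqrt\theta}. \]
Since $m+1\le n^{1/3}$, $\ell\le n$ and $R\le n^2$, we have $\log(Rn^2B)=O(n^{2/3}\log n)$, with an absolute implied constant. On the other hand, $n\sqrt\theta\ge n\sqrt{\log2/\log n}$. Hence $Rn^2B\le q^{O(n\sqrt\theta)}$, which completes the proof. \qed

\section{Complements and discussion}\label{sec:discussion}

\subsection{Hyperelliptic Jacobians}

Let $D$ be monic and squarefree of degree $2n$. The smooth projective curve with function field $\F_q(t,\sqrt D)$ has genus $n-1$, and two rational points $\infty_+$ and $\infty_-$ at infinity. Denote by $\rho(D)$ the order of the class of $\infty_+-\infty_-$ in its Jacobian. This is the regulator of the ring $\F_q[t,\sqrt D]$.

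The divisor of $\eps_D$ is $\pm R(D)(\infty_+-\infty_-)$. Conversely, a function $\varphi$ with divisor $\rho(D)(\infty_+-\infty_-)$ is a unit of $\F_q[t,\sqrt D]$ whose norm is a constant $\gamma$, and $\varphi^2/\gamma$ has norm one. It follows that
\[ \rho(D)\le R(D)\le2\rho(D). \]
By Corollary~\ref{cor:typical}, for large $n$, the class of $\infty_+-\infty_-$ has order greater than $\frac12n^{1+\delta}$ for all but at most $q^{3n/2}$ of these polynomials $D$.

\subsection{What is not proved}

The factor $q^{o(n)}$ in our upper bound is far larger than the factor $n^2$ suggested by~\eqref{eq:hooley}. So we determine the exponent of $N_q(n,An)$, but not its order of magnitude. Corollary~\ref{cor:typical} is also far from the expected size of $R(D)$, which is exponential in $n$. Our argument balances a loss of order $\log(2R/n)$ against a gain of order $\log m$, and derivatives of $D$ of order greater than $2n$ vanish. A new idea therefore seems necessary to go beyond a fixed power of $n$. Finally, Hasse derivatives are used at every step, and we obtain no result over the integers.

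\end{document}
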